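\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\EG}{\mathcal{EG}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
\newcommand{\hGamma}{\widehat{\Gamma}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\hf}{\hat{f}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\I}[1]{\langle #1 \rangle}
\newcommand{\from}{\colon}
\DeclareMathOperator{\Out}{Out}
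\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\Tr}{tr}

\begin{document}

\title[Chain flaring and non-vanishing of $L^2$--torsion]{A short proof that chain flaring implies non-vanishing $L^2$--torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a chain flare condition on the monodromy, Clay expressed the $L^2$--torsion of a free-by-cyclic group, up to sign, as a sum of positive integrals against Brown measures. We give a short proof that uses neither Haagerup--Schultz subspaces nor the combinatorics of Nielsen 1--chains. The integral formula itself holds for every monodromy.
\end{abstract}

\maketitle

\section{Introduction}

The $L^2$--torsion $\rho^{(2)}(G)$ of an $L^2$--acyclic group can be thought of as a volume. For the fundamental group of a finite volume hyperbolic 3--manifold, L\"uck--Schick showed that $-\rho^{(2)}$ is the volume divided by $6\pi$~\cite{LS99}. In particular it is positive for the mapping torus of a pseudo-Anosov homeomorphism.

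The corresponding question for a finitely generated free group $\FF$ concerns the \emph{free-by-cyclic group}
\begin{equation*}
G_\phi = \I{\FF, t \mid t^{-1}xt = \Phi(x) \text{ for } x \in \FF},
\end{equation*}
where the automorphism $\Phi$ represents $\phi \in \Out(\FF)$. Extending work of L\"uck~\cite[Section~7.4]{Luck02}, Clay wrote $-\rho^{(2)}(G_\phi)$ as a sum over the set $\EG(f)$ of exponentially growing strata of a topological representative $f$ of $\phi$~\cite{Clay17}. He later introduced the chain flare condition, a linear version of the flaring of Bestvina--Feighn~\cite{BF92}, and showed that it makes each term positive. The purpose of this paper is to give a short proof of that result.

\begin{theorem}[{Clay~\cite[Theorem~1.1]{Clay21}}]\label{th:main}
Let $f \from \Gamma \to \Gamma$ be a homotopy equivalence representing $\phi \in \Out(\FF)$ and respecting a reduced filtration $\emptyset = \Gamma_0 \subset \Gamma_1 \subset \cdots \subset \Gamma_S = \Gamma$. Assume that, for every $s \in \EG(f)$, the restriction of $f$ to $\Gamma'_s$ satisfies the chain flare condition relative to $\Gamma'_s \cap \Gamma_{s-1}$. Then
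\begin{equation}\label{eq:main}
-\rho^{(2)}(G_\phi) = \sum_{s \in \EG(f)} \int_{1 < \abs{z}} \log\abs{z} \, d\mu_{L_{f,s}},
\end{equation}
and every integral in this sum is positive. In particular, $-\rho^{(2)}(G_\phi) > 0$ when $\EG(f) \neq \emptyset$.
\end{theorem}

Here $\Gamma'_s$ is the component of $\Gamma_s$ containing the $s$th stratum, $L_{f,s}$ is the operator that $f$ induces on the $L^2$--chains of that stratum in the universal cover of the mapping torus, and $\mu_{L_{f,s}}$ is its Brown measure. As is customary for topological representatives~\cite{BH92}, $f$ sends each edge to a reduced path. Section~\ref{subsec:backtrack} shows that the theorem needs this convention, and determines exactly what happens without it.

The only earlier proof we know of is Clay's. It controls the Brown measure near the unit circle by means of the invariant subspace theorem of Haagerup--Schultz~\cite{HS09}. Identifying the relevant subspace requires separate studies of geometric and non-geometric Nielsen 1--chains, the former involving an auxiliary graph and its Novikov--Shubin invariant. Positivity is then deduced from the determinant conjecture for $G_\phi$. None of these ingredients is used below, and no result of~\cite{Clay21} is assumed. From $L^2$--theory we need only the basic properties of von Neumann dimension, multiplicativity of the determinant, additivity of torsion and the definition of the Brown measure.

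Several of our steps have precedents. The use of rotation invariance and Jensen's formula in Proposition~\ref{prop:jensen} follows Deninger~\cite[Propositions~3 and~5]{Deninger11}, who treats crossed products $L^\infty(\Omega) \rtimes \ZZ$ and refers to Dykema--Schultz~\cite{DS09} for the invariance. Robinson Arrieta applies the same symmetry to the spectrum in the free-by-cyclic setting, in the course of showing that chain flaring fails on the rose for atoroidal irreducible automorphisms~\cite{RA26}. Proposition~\ref{prop:lower} could also be deduced from the limit theorem for $\abs{T^k}^{1/k}$ in~\cite[Section~2]{HS09}, but the symmetry allows a direct proof in a few lines. The splitting of the torsion over strata is due to L\"uck and Clay (\cite[Theorem~7.29]{Luck02}, \cite[Theorem~4.10]{Clay17}). We rederive it so as to avoid passing to a power of $f$.

\subsection{Outline of the proof}

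Write $L = L_{f,s}$ and let $\Delta$ be the Fuglede--Kadison determinant. The $s$th stratum contributes $\log\Delta(I - L)$ to $-\rho^{(2)}(G_\phi)$. There are three steps.
\begin{enumerate}
\item Since $L$ raises the exponent of $t$ by one, $\Delta(I - \omega L)$ is constant on the circle $\abs{\omega} = 1$. Averaging over this circle gives~\eqref{eq:main}. Flaring plays no role here.

\item Factoring $I - L^k$ over the $k$th roots of unity shows that $\log\Delta(I - L^k) = k\log\Delta(I - L)$, and also that the singular values below $1$ contribute only $o(k)$ to this quantity. Thus $\log\Delta(I - L) > 0$ as soon as the powers of $L$ stretch some non-zero submodule exponentially.

\item A flaring orbit that fails to contract at one step grows from then on. So a submodule as in (2) can be taken to be a spectral subspace of a single self-adjoint operator.
\end{enumerate}
The submodule in (2) need not be $L$--invariant. This is why no invariant subspace theory is required.

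\subsection{Organization of paper}

Sections~\ref{sec:cfh} and~\ref{sec:torsion} contain definitions and standard facts. Steps (1) and (2) are carried out in Section~\ref{sec:brown}, and step (3) in Section~\ref{sec:dynamics}. They are combined in Section~\ref{sec:proof} to prove Theorem~\ref{th:main}. Section~\ref{sec:remarks} comments on the hypotheses and is not needed for the proof.

\section{The chain flare condition}\label{sec:cfh}

In this section we recall the terms in the hypothesis of Theorem~\ref{th:main}, following~\cite[Section~2]{Clay21}.

\subsection{Graphs and morphisms}

Let $\Gamma$ be a finite connected graph with fundamental group $\FF$. Our homotopy equivalences $f \from \Gamma \to \Gamma$ send vertices to vertices and edges to reduced edge-paths. Nothing is assumed about cancellation in the iterates of $f$.

The map $f$ \emph{respects} a filtration by subgraphs $\emptyset = \Gamma_0 \subset \cdots \subset \Gamma_S = \Gamma$ if $f(\Gamma_s) \subseteq \Gamma_s$ for all $s$. The $s$th \emph{stratum} consists of the $n_s$ edges of $\Gamma_s$ outside $\Gamma_{s-1}$. Its \emph{transition matrix} $M(f)_s$ has as its $(i,j)$ entry the number of times the image of the $i$th edge of the stratum crosses the $j$th, in either direction. As in~\cite{Clay21}, filtrations are taken fine enough that every $M(f)_s$ is zero or irreducible. The set $\EG(f)$ consists of those $s$ for which $M(f)_s$ has spectral radius greater than $1$. An irreducible non-negative integer matrix has spectral radius $1$ exactly when it is a permutation matrix, so
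\begin{equation}\label{eq:EG}
s \in \EG(f) \iff \text{some row of $M(f)_s$ has sum at least $2$}.
\end{equation}
The filtration is \emph{reduced} if each $\Gamma_s$ has exactly one component $\Gamma'_s$ which is not a component of $\Gamma_{s-1}$. This component contains the whole $s$th stratum.

\subsection{Relative 1--chains}\label{subsec:chains}

Let $H \subset \Gamma$ be an $f$--invariant subgraph and $\tH$ its preimage in the universal cover $\tGamma$. Fix a lift $\tf \from \tGamma \to \tGamma$ of $f$, and let $\Phi$ be the automorphism of $\FF$ with $\tf(gz) = \Phi(g)\tf(z)$. The rational span of the edges of $\tGamma$ outside $\tH$ is a free $\QQ[\FF]$--module
\begin{equation*}
C = C_1(\tGamma,\tH;\QQ),
\end{equation*}
which we give the inner product making these edges orthonormal. Its complex Hilbert space completion is denoted $\calC$. Applying $\tf$ to a chain and discarding the edges in $\tH$ defines a linear map $A = A_{f,H} \from C \to C$ with
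\begin{equation}\label{eq:twist}
A(gx) = \Phi(g)A(x) \quad \text{for } g \in \FF.
\end{equation}
In a basis of edges, $A$ is the isometry induced by $\Phi$ followed by right multiplication by a matrix over $\ZZ[\FF]$. Hence it extends to a bounded operator on $\calC$.

\subsection{Statement of the condition}

For a submodule $V \subseteq C$ and $0 < \theta < 1$, put
\begin{equation*}
N_\theta(V) = \{ x' \in C \mid \I{x,x'} > \theta\norm{x}\norm{x'} \text{ for some } x \in V \}.
\end{equation*}
This is an open subset of $C$ containing $V - \{0\}$. Let $N_\theta(V)^\infty$ be the union of its images and preimages under the maps $A^k$, $k \geq 0$.

\begin{definition}\label{def:cfh}
The homotopy equivalence $f$ satisfies the \emph{chain flare condition relative to $H$} if, for some lift $\tf$, there are $\QQ[\FF]$--submodules $V_{\rm h}, V_{\rm qf} \subseteq C$ and constants $\lambda > 1$ and $0 < \theta < 1$ such that:
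\begin{enumerate}[label=(CFH\arabic*),leftmargin=2cm]
\item\label{cfh:1} $C = V_{\rm h} + V_{\rm qf}$;
\item\label{cfh:2} $\lambda\norm{Ax} \leq \max\{\norm{A^2x},\norm{x}\}$ for all $x \in N_\theta(V_{\rm h})^\infty$;
\item\label{cfh:3} if $V_{\rm qf} \neq \{0\}$, then $V_{\rm qf} \subseteq \QQ[\FF]\rho$ for some $\rho \in C$ with $A\rho = \rho$.
\end{enumerate}
\end{definition}

Clay requires in~\ref{cfh:3} that $\rho$ be a \emph{Nielsen 1--chain}. This is the relative chain of a path between two vertices fixed by $\tf$, subject to further combinatorial conditions. Such a chain is fixed by $A$ because $\tGamma$ is a tree. Thus his condition implies Definition~\ref{def:cfh}, and we prove Theorem~\ref{th:main} under the latter.

\section{\texorpdfstring{$L^2$}{L2}--torsion of free-by-cyclic groups}\label{sec:torsion}

In this section we state the facts about dimension, determinants and torsion that we use, and define the operators $L_{f,s}$.

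\subsection{Dimension and determinant}

Let $G$ be a countable group. A \emph{Hilbert submodule} of $L^2(G)^n$ is a closed subspace invariant under the left action of $G$, and a \emph{morphism} is a bounded $G$--equivariant operator. The trace of a morphism $T$ of $L^2(G)^n$ is $\Tr_G T = \sum_i \I{T\delta_i,\delta_i}$, where $\delta_i$ is the identity of $G$ in the $i$th coordinate. The dimension $\dim_G U$ of a Hilbert submodule is the trace of the orthogonal projection onto $U$. It is monotone, additive on orthogonal sums and positive unless $U = \{0\}$. A morphism $T$ with domain $U$ satisfies $\dim_G \ker T + \dim_G \overline{\img T} = \dim_G U$. See~\cite[Theorem~1.12]{Luck02}.

Let $T$ be a morphism of $L^2(G)^n$. Its \emph{spectral density function} $F_T(r)$ is the trace of the spectral projection $Q$ of $\abs{T} = (T^*T)^{1/2}$ for the interval $[0,r]$. For a Hilbert submodule $U$ we have
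\begin{equation}\label{eq:minmax}
\norm{T\xi} > r\norm{\xi} \text{ for all } \xi \in U - \{0\} \quad \Longrightarrow \quad \dim_G U \leq n - F_T(r),
\end{equation}
since $I - Q$ is then injective on $U$. The \emph{Fuglede--Kadison determinant} $\Delta(T) \geq 0$ is given by
\begin{equation}\label{eq:det}
\log\Delta(T) = \int_{[0,\infty)} \log r \, dF_T(r) = \int_1^\infty \bigl(n - F_T(r)\bigr)\frac{dr}{r} - \int_0^1 F_T(r)\frac{dr}{r},
\end{equation}
where the value $-\infty$ is allowed. It satisfies $\Delta(TT') = \Delta(T)\Delta(T')$ for all morphisms $T,T'$ of $L^2(G)^n$ (\cite{FK52,Brown86}; see~\cite[Section~2]{Deninger11}).

The variant $\det_G$ used for torsion integrates $\log r$ over $(0,\infty)$ only. If $\Delta(T) > 0$, then $T$ is injective, so $\det_G(T) = \Delta(T)$, and $T$ has dense image by counting dimensions.

\subsection{\texorpdfstring{$L^2$}{L2}--torsion}\label{subsec:torsion}

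Let $D_*$ be a finite chain complex of modules $L^2(G)^{m_j}$. Suppose that $\ker\partial_j = \overline{\img \partial_{j+1}}$ and $\det_G(\partial_j) > 0$ for all $j$. Its \emph{$L^2$--torsion} is then defined to be
\begin{equation*}
\rho^{(2)}(D_*) = -\sum_j (-1)^j \log{\det}_G(\partial_j).
\end{equation*}
Torsion is additive in the following sense~\cite[Theorem~3.35~(1)]{Luck02}. If a subcomplex $D'_* \subseteq D_*$ is a sum of coordinate summands in each degree, and the torsions of $D'_*$ and $D_*/D'_*$ are defined, then the torsion of $D_*$ is defined and equals their sum.

The invariant $\rho^{(2)}(G_\phi)$ is the torsion of the cellular $L^2$--chain complex of the universal cover of any finite classifying space for $G_\phi$~\cite[Section~7.4 and Lemma~13.6]{Luck02}.

\subsection{The operators of a topological representative}\label{subsec:operators}

Present $G = G_\phi$ using the automorphism $\Phi$ of a lift $\tf$. The graph
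\begin{equation*}
\hGamma = G \times_{\FF} \tGamma = \bigsqcup_{\ell \in \ZZ} t^\ell\,\tGamma
\end{equation*}
is a regular $G$--cover of $\Gamma$. The formula $\hf(gz) = gt\tf(z)$, for $g \in G$ and $z \in \tGamma$, defines a $G$--equivariant lift of $f$ to $\hGamma$. The mapping torus of $\hf$ is a bi-infinite mapping telescope of trees and so is contractible. It is the universal cover of the mapping torus $X_f$ of $f$, which is therefore a classifying space for $G$.

Choose a lift to $\tGamma$ of each cell of $\Gamma$. In this basis $\hf$ acts on 1--chains by right multiplication by $tJ$, for a matrix $J$ over $\ZZ[\FF]$. The filtration makes $J$ block triangular, with diagonal blocks $J_1,\ldots,J_S$. We let
\begin{equation*}
L_{f,s} \from L^2(G)^{n_s} \to L^2(G)^{n_s}
\end{equation*}
be right multiplication by $tJ_s$. In other words, $L_{f,s}$ applies $\hf$ to a chain lying over the $s$th stratum and discards the edges lying over $\Gamma_{s-1}$. We also write $L_{f,0}$ for the operator that $\hf$ induces on square summable 0--chains. Its matrix is $tJ_0$, where each row of $J_0$ has a single non-zero entry, which is an element of $\FF$.

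\section{Brown measure and expanded submodules}\label{sec:brown}

This section contains all of the analysis of determinants. Throughout, $G = G_\phi$. We call a morphism $L$ of $L^2(G)^n$ \emph{homogeneous} if it is right multiplication by $tJ$ for a matrix $J$ over $\CC[\FF]$.

\subsection{Brown measure}

The \emph{Brown measure} of a morphism $T$ of $L^2(G)^n$ is the unique finite Borel measure $\mu_T$ supported in the spectrum of $T$ such that
\begin{equation}\label{eq:brown}
\log\Delta(wI - T) = \int_\CC \log\abs{w - z} \, d\mu_T(z) \quad \text{for all } w \in \CC.
\end{equation}
See~\cite{Brown86} or~\cite[Section~2]{Deninger11}.

\begin{proposition}\label{prop:jensen}
Let $L$ be homogeneous. Then $F_{I - \omega L} = F_{I - L}$ whenever $\abs{\omega} = 1$, and
\begin{equation*}
\log\Delta(I - L) = \int_{1 < \abs{z}} \log\abs{z} \, d\mu_L \geq 0.
\end{equation*}
\end{proposition}

\begin{proof}
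Let $D_\omega$ be the unitary operator on $L^2(G)^n = \bigoplus_{\ell} t^\ell L^2(\FF)^n$ that multiplies the $\ell$th summand by $\omega^\ell$. It commutes with each element of $G$ up to a scalar and fixes each $\delta_i$. Hence conjugation by $D_\omega$ takes morphisms to morphisms and preserves the trace. As $D_\omega L D_\omega^{-1} = \omega L$, it takes the spectral projections of $\abs{I - L}$ to those of $\abs{I - \omega L}$. This proves the first claim.

Since $\abs{\omega I - L} = \abs{I - \bar\omega L}$, it follows from~\eqref{eq:brown} that
\begin{equation*}
\log\Delta(I - L) = \int_\CC \log\abs{\omega - z} \, d\mu_L(z) \quad \text{whenever } \abs{\omega} = 1.
\end{equation*}
Average over $\omega$. The integrand is bounded above on the support of $\mu_L$, so the integrals can be exchanged. By Jensen's formula, the average of $\log\abs{\omega - z}$ is $\max\{0,\log\abs{z}\}$.
\end{proof}

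\subsection{Expanded submodules}

An operator $T$ \emph{expands} a subspace $W$ \emph{at rate} $\lambda > 1$ if there is a $c > 0$ such that $\norm{T^k\xi} \geq c\lambda^k\norm{\xi}$ for all $\xi \in W$ and $k \geq 1$. We do not ask that $T(W) \subseteq W$.

\begin{proposition}\label{prop:lower}
If $L$ is homogeneous and expands a Hilbert submodule $W \subseteq L^2(G)^n$ at rate $\lambda$, then
\begin{equation*}
\log\Delta(I - L) \geq \dim_G(W)\log\lambda.
\end{equation*}
\end{proposition}

\begin{proof}
Write $F_k = F_{I - L^k}$. Fix $k \geq 1$, let $\omega$ range over the $k$th roots of unity and put $P_\omega = \sum_{j=0}^{k-1} \omega^jL^j$. We have the polynomial identities
\begin{equation}\label{eq:identities}
\prod_\omega (I - \omega L) = I - L^k, \qquad (I - \omega L)P_\omega = I - L^k, \qquad \sum_\omega P_\omega = kI.
\end{equation}
The first, together with Proposition~\ref{prop:jensen}, gives $\log\Delta(I - L^k) = k\log\Delta(I - L)$. We use the other two to show that
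\begin{equation}\label{eq:small}
F_k(r) \leq kF_1(r) \quad \text{for all } r > 0.
\end{equation}
Let $Q_\omega$ be the spectral projection of $\abs{I - \omega L}$ for $[0,r]$. It has trace $F_1(r)$, so $U = \bigcap_\omega \ker(Q_\omega P_\omega)$ has dimension at least $n - kF_1(r)$. Given $\xi \in U - \{0\}$, the third identity provides an $\omega$ with $\norm{P_\omega\xi} \geq \norm{\xi}$. Because $Q_\omega P_\omega\xi = 0$,
\begin{equation*}
\norm{(I - L^k)\xi} = \norm{(I - \omega L)P_\omega\xi} > r\norm{P_\omega\xi} \geq r\norm{\xi}.
\end{equation*}
Now~\eqref{eq:minmax} yields~\eqref{eq:small}.

For $\xi \in W$ we have $\norm{(I - L^k)\xi} \geq (c\lambda^k - 1)\norm{\xi}$. By~\eqref{eq:minmax} again, $n - F_k(r) \geq \dim_G W$ for $0 < r < c\lambda^k - 1$. Insert this bound, \eqref{eq:small} and the trivial bound $F_k \leq n$ into~\eqref{eq:det}. Once $c\lambda^k > 2$, we obtain
\begin{equation*}
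\log\Delta(I - L) = \frac{\log\Delta(I - L^k)}{k} \geq \dim_G(W)\frac{\log(c\lambda^k - 1)}{k} - \int_0^1 \min\Bigl\{\frac{n}{k},F_1(r)\Bigr\}\frac{dr}{r}.
\end{equation*}
Proposition~\ref{prop:jensen} shows that $\log\Delta(I - L) > -\infty$, so $F_1(r)/r$ is integrable on $(0,1)$ by~\eqref{eq:det}. The last integral therefore tends to $0$ as $k \to \infty$ by dominated convergence, and the proposition follows.
\end{proof}

\section{Dynamics on the hyperbolic submodule}\label{sec:dynamics}

In this section we obtain an expanded submodule from the chain flare condition. We use the notation of Section~\ref{subsec:chains} and Definition~\ref{def:cfh}. The first task is to find one step of one orbit at which contraction by the factor $\lambda$ fails.

\begin{lemma}\label{lem:one step}
Suppose that $f$ satisfies the chain flare condition relative to $H$ and that $\norm{Ae} > 1$ for some edge $e \in C$. Then $\norm{y} < \lambda\norm{Ay}$ for some $j \geq 0$ and $y \in A^j(V_{\rm h})$.
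\end{lemma}

\begin{proof}
Suppose not. Then $\norm{A^kx} \leq \lambda^{-k}\norm{x}$ for all $x \in V_{\rm h}$ and $k \geq 0$. In particular $e \notin V_{\rm h}$. Thus $V_{\rm qf} \neq \{0\}$, and~\ref{cfh:3} provides a fixed chain $\rho \neq 0$.

If $x \in V_{\rm h}$ is non-zero, then $x' = x + q\rho$ lies in $N_\theta(V_{\rm h})$ for a small rational $q > 0$, and $A^kx' \to q\rho$. Applying~\ref{cfh:2} to $A^kx'$ and letting $k \to \infty$ gives $\lambda\norm{q\rho} \leq \norm{q\rho}$, which is false. Hence $V_{\rm h} = \{0\}$ and $C = \QQ[\FF]\rho$.

Tensoring with the trivial module $\QQ$ shows that the free module $C$ has rank one. So $\rho = ae$ and $e = b\rho$ for some $a,b \in \QQ[\FF]$ with $ba = 1$. This forces $a = qg$ for some $q \in \QQ - \{0\}$ and $g \in \FF$, by the usual argument for trivial units (cf.~\cite{Higman40}). Namely, in a bi-invariant order on $\FF$, the product of the largest terms of $b$ and $a$ survives in $ba$, as does the product of the smallest, and these differ if $a$ has more than one term. By~\eqref{eq:twist} we now have $Ae = q^{-1}\Phi(g)^{-1}\rho = \Phi(g)^{-1}ge$. This has norm $1$, a contradiction.
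\end{proof}

\begin{proposition}\label{prop:expand}
Under the hypotheses of Lemma~\ref{lem:one step}, the operator $A$ expands a non-zero closed $\FF$--invariant subspace $W_0 \subseteq \calC$ at rate $\lambda$.
\end{proposition}

\begin{proof}
Take $j$ as in Lemma~\ref{lem:one step} and let $U$ be the closure of $A^j(V_{\rm h})$. This is a real Hilbert space consisting of chains with real coefficients. It is $\FF$--invariant by~\eqref{eq:twist}, since $\Phi$ is onto. As $V_{\rm h} - \{0\} \subseteq N_\theta(V_{\rm h})$, condition~\ref{cfh:2} and continuity give
\begin{equation}\label{eq:flare}
\lambda\norm{A^{k+1}\xi} \leq \max\{\norm{A^{k+2}\xi},\norm{A^k\xi}\} \quad \text{for all } \xi \in U \text{ and } k \geq 0.
\end{equation}

Let $B$ be the positive operator on $U$ defined by $\I{B\xi,\eta} = \I{A\xi,A\eta}$. It commutes with $\FF$ by~\eqref{eq:twist}, and $\norm{B} > \lambda^{-2}$ by Lemma~\ref{lem:one step}. Hence the spectral subspace $U_+$ of $B$ for the interval $(\lambda^{-2},\infty)$ is non-zero, closed and $\FF$--invariant.

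Let $\xi \in U_+ - \{0\}$ and $a_k = \norm{A^k\xi}$, so that $a_0 < \lambda a_1$. We iterate~\eqref{eq:flare} in the standard way (cf.~\cite[Lemma~2.2]{Clay21}). If $a_k < \lambda a_{k+1}$, then~\eqref{eq:flare} forces $a_{k+2} \geq \lambda a_{k+1} > 0$, and in particular $a_{k+1} < \lambda a_{k+2}$. By induction,
\begin{equation*}
a_k \geq \lambda^{k-1}a_1 \geq \lambda^{k-2}a_0 \quad \text{for all } k \geq 1.
\end{equation*}
Finally, $\norm{A^k(\xi + i\eta)}^2 = \norm{A^k\xi}^2 + \norm{A^k\eta}^2$ for real chains $\xi$ and $\eta$. So the same estimate holds on $W_0 = U_+ + iU_+$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We now assemble the preceding results, writing $G = G_\phi$. We begin with the formula, which needs neither flaring nor a reduced filtration.

\begin{theorem}\label{th:formula}
Equation~\eqref{eq:main} holds whenever $f \from \Gamma \to \Gamma$ is a homotopy equivalence representing $\phi$ and respecting the filtration $\emptyset = \Gamma_0 \subset \cdots \subset \Gamma_S = \Gamma$.
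\end{theorem}

\begin{proof}
For $0 \leq s \leq S$, let $X_s \subseteq X_f$ be the mapping torus of the restriction of $f$ to the union of $\Gamma_s$ with all vertices of $\Gamma$. These subcomplexes filter the $L^2$--chain complex of the universal cover of $X_f$. Up to the signs of the differentials, the bottom term is $I - L_{f,0}$ from degree $1$ to degree $0$, and the $s$th quotient is $I - L_{f,s}$ from degree $2$ to degree $1$. Each of these operators has $\Delta \geq 1$ by Proposition~\ref{prop:jensen}, so the torsion of each of these complexes is defined. Additivity gives
\begin{equation*}
-\rho^{(2)}(G) = \sum_{s=1}^S \log\Delta(I - L_{f,s}) - \log\Delta(I - L_{f,0}).
\end{equation*}

Suppose $s = 0$ or $s \notin \EG(f)$. Then each row of $tJ_s$ is zero or has a single non-zero entry, of the form $\pm g$ with $g \in G$. (For $s \geq 1$ this follows from~\eqref{eq:EG}.) The same holds for all powers of $tJ_s$, so the powers of $L_{f,s}$ are uniformly bounded and its spectrum lies in the closed unit disc. By Proposition~\ref{prop:jensen}, these terms vanish and the remaining terms are the integrals in~\eqref{eq:main}.
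\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:formula}, only positivity remains. Fix $s \in \EG(f)$ and write $L = L_{f,s}$. Let $Y$ be a component of the preimage of $\Gamma'_s$ in $\hGamma$. It is a universal cover of $\Gamma'_s$, and its stabilizer $K \subseteq G$ is the deck group. Let $\tf_s \from Y \to Y$ be a lift of $f|_{\Gamma'_s}$ for which the chain flare condition relative to $\Gamma'_s \cap \Gamma_{s-1}$ holds. Denote by $\Phi_s$ the associated automorphism of $K$ and by $A \from \calC \to \calC$ the associated operator.

A reduced path in a tree crosses no edge twice. Hence, for each edge $e \in \calC$, the number $\norm{Ae}^2$ is the sum of the corresponding row of $M(f)_s$. By~\eqref{eq:EG}, some edge has $\norm{Ae} > 1$. Proposition~\ref{prop:expand} then provides a non-zero closed $K$--invariant subspace $W_0 \subseteq \calC$ that $A$ expands at rate $\lambda$, with constant $c$, say.

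It remains to pass from $K$ to $G$. If $R$ is a set of representatives for $G/K$, then $L^2(G)^{n_s}$ is the Hilbert sum $\bigoplus_{g \in R} g\,\calC$, and $W = \bigoplus_{g \in R} gW_0$ is a non-zero Hilbert submodule. The maps $\hf|_Y$ and $\tf_s$ are lifts to $\hGamma$ of the same map $Y \to \Gamma$, so $\hf|_Y = u\tf_s$ for some $u \in G$. Equivariance of $\hf$ gives $u^{-1}xu = \Phi_s(x)$ for $x \in K$, and
\begin{equation}\label{eq:LA}
L^k(g\xi) = gu^kA^k\xi \quad \text{for } g \in G, \ \xi \in \calC \text{ and } k \geq 1.
\end{equation}
Since $u$ normalizes $K$, the cosets $gu^kK$ with $g \in R$ are distinct, and so the subspaces $gu^k\calC$ are mutually orthogonal. For $\xi = \sum_{g \in R} g\xi_g \in W$ it follows that
\begin{equation*}
\norm{L^k\xi}^2 = \sum_{g \in R} \norm{A^k\xi_g}^2 \geq c^2\lambda^{2k}\norm{\xi}^2.
\end{equation*}
Thus $L$ expands $W$ at rate $\lambda$. By Propositions~\ref{prop:jensen} and~\ref{prop:lower},
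\begin{equation*}
\int_{1 < \abs{z}} \log\abs{z} \, d\mu_L = \log\Delta(I - L) \geq \dim_G(W)\log\lambda > 0. \qedhere
\end{equation*}
\end{proof}

\section{Remarks on the hypotheses}\label{sec:remarks}

We close by explaining the role of two hypotheses, each of which was used only once.

\subsection{Backtracking}\label{subsec:backtrack}

The convention that edges have reduced images is not spelled out in~\cite{Clay21}, but positivity fails without it. On the rose with petals $a$ and $e$, take $f(a) = a$, $f(e) = e\bar{e}e$ and $\Gamma_1 = a$. Then $M(f)_2 = (3)$ and $A$ is the identity. The chain flare condition holds with $V_{\rm h} = \{0\}$ and with $\rho$ a lift of $e$, which is a non-geometric Nielsen 1--chain. Yet $G_\phi = \FF \times \ZZ$ has zero torsion.

We used the convention only to find an edge with $\norm{Ae} > 1$. If no such edge exists, then every $Ae$ is zero or an edge up to sign. By~\eqref{eq:LA} the powers of $L_{f,s}$ are then bounded, as in the proof of Theorem~\ref{th:formula}, and the integral vanishes. So the argument also settles the case of maps with backtracking: \eqref{eq:main} still holds, and the integral of a stratum satisfying the chain flare condition is positive if and only if $\norm{Ae} > 1$ for some edge $e$ over that stratum.

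\subsection{The cone about the hyperbolic submodule}

Outside Lemma~\ref{lem:one step}, the inequality in~\ref{cfh:2} was used only on the submodules $A^k(V_{\rm h})$, $k \geq 0$. The lemma is immediate if $\norm{A^ke}$ is unbounded for some edge $e$, as it is for an exponentially growing stratum of a relative train-track map. Indeed, by~\eqref{eq:twist} and~\ref{cfh:3} every chain in $V_{\rm qf}$ has a bounded orbit, so by~\ref{cfh:1} some chain in $V_{\rm h}$ has an unbounded one. For such maps, positivity therefore follows from flaring along the forward orbits of $V_{\rm h}$ alone, and the cone $N_\theta(V_{\rm h})$ can be dropped from the hypothesis.

\begin{thebibliography}{99}

\bibitem{BF92}
{\sc M.~Bestvina and M.~Feighn}, {\em A combination theorem for negatively curved groups}, J. Differential Geom., 35 (1992), pp.~85--101.

\bibitem{BH92}
{\sc M.~Bestvina and M.~Handel}, {\em Train tracks and automorphisms of free groups}, Ann. of Math. (2), 135 (1992), pp.~1--51.

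\bibitem{Brown86}
{\sc L.~G. Brown}, {\em Lidski\u{\i}'s theorem in the type II case}, in Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, Longman, Harlow, 1986, pp.~1--35.

\bibitem{Clay17}
{\sc M.~Clay}, {\em $\ell^2$--torsion of free-by-cyclic groups}, Q. J. Math., 68 (2017), pp.~617--634.

\bibitem{Clay21}
{\sc M.~Clay}, {\em Chain flaring and $L^2$--torsion of free-by-cyclic groups}, arXiv:2107.09775, 2021.

\bibitem{Deninger11}
{\sc C.~Deninger}, {\em Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents}, J. Reine Angew. Math., 651 (2011), pp.~165--185. Numbering as in arXiv:0712.0667.

\bibitem{DS09}
{\sc K.~Dykema and H.~Schultz}, {\em Brown measure and iterates of the Aluthge transform for some operators arising from measurable actions}, Trans. Amer. Math. Soc., 361 (2009), pp.~6583--6593.

\bibitem{FK52}
{\sc B.~Fuglede and R.~V. Kadison}, {\em Determinant theory in finite factors}, Ann. of Math. (2), 55 (1952), pp.~520--530.

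\bibitem{HS09}
{\sc U.~Haagerup and H.~Schultz}, {\em Invariant subspaces for operators in a general ${\rm II}_1$--factor}, Publ. Math. Inst. Hautes \'Etudes Sci., 109 (2009), pp.~19--111.

\bibitem{Higman40}
{\sc G.~Higman}, {\em The units of group-rings}, Proc. London Math. Soc. (2), 46 (1940), pp.~231--248.

\bibitem{Luck02}
{\sc W.~L\"uck}, {\em $L^2$--invariants: theory and applications to geometry and $K$--theory}, Ergeb. Math. Grenzgeb. (3) 44, Springer, Berlin, 2002.

\bibitem{LS99}
{\sc W.~L\"uck and T.~Schick}, {\em $L^2$--torsion of hyperbolic manifolds of finite volume}, Geom. Funct. Anal., 9 (1999), pp.~518--567.

\bibitem{RA26}
{\sc J.~A. Robinson Arrieta}, {\em Chain flaring fails on the rose for atoroidal irreducible automorphisms}, arXiv:2610.34571, 2026.

\end{thebibliography}

\end{document}
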